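# A short proof of the limit operator Fredholm criterion for the Toeplitz algebra on the unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagger proved that an operator in the Toeplitz algebra of a weighted Bergman space $A^p_\nu(\mathbb B^n)$, $1<p<\infty$, is Fredholm if and only if all its limit operators are invertible. The known proofs construct a regularizer assuming that the inverses are uniformly bounded, and then remove this assumption by the Lindner–Seidel procedure. We replace both parts by one a priori estimate, which follows from a finite subcover and a geometric series.

## 1. The theorem

Fix $n\ge1$, $\nu>-1$ and $1<p<\infty$, and put $q=p/(p-1)$ and $\gamma=n+1+\nu$. Let $\mathbb B$ be the unit ball of $\mathbb C^n$, with the probability measure $dv_\nu=c_\nu(1-|z|^2)^\nu dv$. Let $\mathcal A^p$ be the space of holomorphic functions in $L^p=L^p(\mathbb B,v_\nu)$, and let

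$$Pf(z)=\int_{\mathbb B}\frac{f(w)}{(1-\langle z,w\rangle)^{\gamma}}\,dv_\nu(w)$$

be the Bergman projection. The *Toeplitz algebra* $\mathfrak T_p$ is the norm-closed algebra generated by the operators $T_\psi f=P(\psi f)$ on $\mathcal A^p$, where $\psi\in L^\infty$. We write $\mathcal K$ for the compact operators on $\mathcal A^p$.

Let $\phi_z$ be the standard involutive automorphism of $\mathbb B$ exchanging $0$ and $z$. The formula

$$U_z^pf(w)=f(\phi_z(w))\,\frac{(1-|z|^2)^{\gamma/p}}{(1-\langle w,z\rangle)^{2\gamma/p}}$$

defines an isometric involution of $L^p$ that preserves $\mathcal A^p$. For $A\in\mathfrak T_p$ put

$$A_z=U_z^p\,A\,(U_z^q|_{\mathcal A^q})^*.$$

Let $\mathfrak M$ be the maximal ideal space of the bounded functions on $\mathbb B$ that are uniformly continuous in the Bergman metric $\beta(z,w)=\operatorname{artanh}|\phi_z(w)|$. It is a compactification of $\mathbb B$, and $\partial\mathfrak M=\mathfrak M\setminus\mathbb B$ is compact. The *limit operator* of $A$ at $x\in\partial\mathfrak M$ is the strong limit

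$$A_x=\lim_{z\to x}A_z .$$

As in [H1], we take this definition, including the existence of the limit, from [MSW, Proposition 4.11].

**Theorem** (Hagger [H1]). *For $A\in\mathfrak T_p$ the following are equivalent.*

- (i) *$A$ is Fredholm.*
- (ii) *$A+\mathcal K$ is invertible, and each $A_x$, $x\in\partial\mathfrak M$, is invertible with $\|A_x^{-1}\|\le\|P\|\,\|(A+\mathcal K)^{-1}\|$.*
- (iii) *Each $A_x$, $x\in\partial\mathfrak M$, is invertible, and $\sup_x\|A_x^{-1}\|<\infty$.*
- (iv) *Each $A_x$, $x\in\partial\mathfrak M$, is invertible.*

### Previous work

For $p=2$, the equivalence of (i) and (iii) is due to Suárez [S] and to Mitkovski, Suárez and Wick [MSW]. Lindner and Seidel [LS] showed that the uniform bound is redundant for band-dominated operators on $\ell^p(\mathbb Z^N)$. Špakula and Willett [ŠW] extended this to discrete spaces with property A, and Guo, Qian and Wang [GQW] recently gave a nonstandard treatment. Hagger proved the theorem above in [H1] and extended it to bounded symmetric domains in [H2]. Hagger and Seifert [HS] gave an axiomatic version for metric measure spaces.

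The difficult implication is (iv)⇒(i). The proofs known to me have two parts.

1. For (iii)⇒(i), one constructs uniformly bounded local inverses and glues them into a regularizer.
2. For (iv)⇒(iii), one shows that the infimum of the lower norms of the limit operators is attained. This requires localizing lower norms uniformly over all limit operators, proving that the family of limit operators is shift invariant, and recentring repeatedly at nested scales.

The proof in [H1] also uses the finite asymptotic dimension of the ball, a theory of band-dominated operators, and an auxiliary projection $P_\alpha$ when $p\ne2$.

### What is new

We prove (iv)⇒(i) directly, without either part. The idea is to let the scale of localization depend on the boundary point. We cover the ball, outside a compact set, by finitely many sets $E_j$. The set $E_j$ lies near those boundary points whose limit operators have a lower bound of order $1/j$. Localizing at a scale chosen for $j$ gives

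$$\|1_{E_j}f\|\le 2j\,\|Af\|+2^{-j-1}\|f\| .$$

However many sets are needed, the errors add up to at most $\frac12\|f\|$ and can be absorbed.

The argument treats all $p$ alike. It needs one commutator lemma, of a kind familiar from [H1, §3] and [HS, §3], which we prove from scratch with explicit cut-offs. Averaging commutators over translates of a box appears in [LS], where it is credited to Chandler-Wilde, Chonchaiya and Lindner. We take the boxes in a solvable group acting transitively on the ball, a standard device in coarse geometry.

Apart from the definition of $A_x$, we use only the textbook facts in §2.

## 2. Standard facts

We identify a bounded function with its multiplication operator and write $D(z,R)=\{w:\beta(z,w)\le R\}$.

**The projection.** The operator $P$ is a bounded projection of $L^p$ onto $\mathcal A^p$. Under the pairing $\int f\bar g\,dv_\nu$, its adjoint is $P$ on $L^q$, and $(\mathcal A^p)^*=\mathcal A^q$ with equivalent norms [Z, Theorems 2.11 and 2.12]. For compact $K\subset\mathbb B$, the operator $1_KP$ is compact by Montel's theorem. By duality, so is $P1_K$.

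**The Forelli–Rudin theorem** [Z, Theorem 2.10]. If $-ps<\nu+1<p(t+1)$, then

$$f\mapsto(1-|z|^2)^s\int_{\mathbb B}\frac{(1-|w|^2)^t f(w)}{|1-\langle z,w\rangle|^{n+1+s+t}}\,dv(w)$$

is bounded on $L^p$. Fix $0<\eta<(\nu+1)/\max(p,q)$ and take $s=-\eta$, $t=\nu-\eta$. Since

$$\cosh^2\beta(z,w)=\frac{|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)},$$

the following operator is bounded on $L^p$:

$$Sf(z)=\int_{\mathbb B}\frac{\cosh^{2\eta}\beta(z,w)}{|1-\langle z,w\rangle|^{\gamma}}\,f(w)\,dv_\nu(w).\tag{1}$$

**Adjoints.** Since $T_\psi^*=T_{\bar\psi}$, we have $A^*\in\mathfrak T_q$ whenever $A\in\mathfrak T_p$. By definition $(A^*)_z=(A_z)^*$, so $(A^*)_x=(A_x)^*$.

Let $V_z$ be the adjoint of $U_z^q:L^q\to L^q$. It is an isometric involution of $L^p$. Like $U_z^q$, it maps functions supported in a set $E$ to functions supported in $\phi_z(E)$.

Taking adjoints in $U_z^qP=PU_z^qP$ gives $PV_z=PV_zP$. Also $(U_z^q|_{\mathcal A^q})^*=PV_z|_{\mathcal A^p}$, and hence $A_zP=U_z^pAPV_z$. Therefore

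$$\|PV_zh\|\le\|P\|\,\|Ph\|,\qquad \|APV_zh\|=\|A_zPh\|\qquad(h\in L^p).\tag{2}$$

## 3. Cut-offs that almost commute with $A$

**Lemma.** *Let $A\in\mathfrak T_p$ and $\varepsilon>0$. There are $R<\infty$, a $\sigma$-finite measure space $(G,\mu)$, and a jointly measurable family $(\chi_a)_{a\in G}$ of indicator functions of subsets of $\mathbb B$ of $\beta$-diameter at most $R$, such that for all $f\in L^p$*

$$\int_G\|\chi_af\|^p\,d\mu(a)=\|f\|^p\tag{3}$$

*and*

$$\Big(\int_G\|[T,\chi_a]f\|^p\,d\mu(a)\Big)^{1/p}\le\varepsilon\|f\|\qquad\text{for }T=P\text{ and }T=AP.\tag{4}$$

**Proof.** *Step 1: almost invariant boxes.* The Cayley transform identifies $\mathbb B$ with

$$\{(\zeta,\tau)\in\mathbb C^{n-1}\times\mathbb C:\operatorname{Im}\tau>|\zeta|^2\}$$

and sends $0$ to $(0,i)$. The automorphisms of this domain include the dilations $\delta_t(\zeta,\tau)=(e^t\zeta,e^{2t}\tau)$. They also include the Heisenberg group $H=\mathbb C^{n-1}\times\mathbb R$, where $y=(b,c)$ acts by

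$$y(\zeta,\tau)=(\zeta+b,\ \tau+c+2i\langle\zeta,b\rangle+i|b|^2).$$

Left translations of $H$ are volume-preserving affine maps, and

$$y_t:=\delta_{-t}\,y\,\delta_t=(e^{-t}b,e^{-2t}c).$$

Thus $G=\{\delta_tu:t\in\mathbb R,\ u\in H\}$ is a group of $\beta$-isometries, with $(\delta_sy)(\delta_tu)=\delta_{s+t}(y_tu)$. The measure $dm=dt\,du$ on $G$ is left invariant. For $u=(b,c)$ we have

$$\delta_tu(0,i)=\big(e^tb,\ e^{2t}(c+i+i|b|^2)\big),$$

so $\sigma\mapsto\sigma(0)$ is a homeomorphism of $G$ onto $\mathbb B$. Denote its inverse by $z\mapsto\sigma_z$.

Let $Q$ be the closed unit cube in $H$, and let $F_N=\{\delta_tu:0\le t\le N,\ u\in Q\}$. Then $m(F_N)=N$. For $\sigma=\delta_sy$,

$$m(\sigma F_N\triangle F_N)\le m(\delta_sF_N\triangle F_N)+m(yF_N\triangle F_N)\le2|s|+\int_0^N|y_tQ\triangle Q|\,dt .$$

As $t\to\infty$, $y_t$ tends to the identity, uniformly for bounded $y$. Hence

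$$m(\sigma F_N\triangle F_N)/N\to0\quad\text{as }N\to\infty,\text{ uniformly for }\sigma\text{ in compact sets.}\tag{5}$$

*Step 2: the cut-offs.* For a given $N$, put

$$\mu=m/N,\qquad\chi_a(z)=1_{\sigma_zF_N}(a).$$

Then $\int_G\chi_a(z)\,d\mu(a)=1$ for every $z$, which gives (3). If $\chi_a(z)=1$, then

$$\beta(z,a(0))=\beta(0,\sigma_z^{-1}a(0))\le\max_{\sigma\in F_N}\beta(0,\sigma(0)).$$

So the diameters are bounded independently of $a$.

Put

$$d_N(z,w)=\Big(\int_G|\chi_a(z)-\chi_a(w)|^p\,d\mu(a)\Big)^{1/p}=\Big(\frac{m(\sigma_z^{-1}\sigma_wF_N\triangle F_N)}{N}\Big)^{1/p}.$$

Since $\beta(0,\sigma_z^{-1}\sigma_w(0))=\beta(z,w)$, it follows from (5) that $d_N\to0$ uniformly on each set $\{\beta(z,w)\le r\}$. Moreover, $d_N\le2$ everywhere. Therefore

$$\theta_N:=\sup_{z,w}\frac{d_N(z,w)}{\cosh^{2\eta}\beta(z,w)}\longrightarrow0 .$$

*Step 3: commutators.* For a bounded operator $T$ on $L^p$, let $\kappa_N(T)$ be the supremum of the left side of (4) over $\|f\|\le1$. This is a seminorm. By (3) and the product rule for commutators,

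$$\kappa_N(T)\le2\|T\|,\qquad\kappa_N(TT')\le\|T\|\,\kappa_N(T')+\kappa_N(T)\,\|T'\| .$$

So the operators with $\kappa_N(T)\to0$ form a norm-closed algebra, which clearly contains all multiplication operators.

It also contains $P$. Indeed,

$$[P,\chi_a]f(z)=\int_{\mathbb B}\frac{\chi_a(w)-\chi_a(z)}{(1-\langle z,w\rangle)^\gamma}\,f(w)\,dv_\nu(w).$$

By Minkowski's inequality, the $L^p(\mu)$-norm of this function of $a$ is at most $\theta_N\,(S|f|)(z)$, with $S$ as in (1). Integrating in $z$ gives $\kappa_N(P)\le\theta_N\|S\|\to0$.

The algebra therefore contains every product $T_{\psi_1}\cdots T_{\psi_k}P=P\psi_1P\cdots P\psi_kP$, and hence contains $AP$. Thus (4) holds for large $N$. ∎

## 4. The a priori estimate

An operator $T$ is *bounded below* if there is $c>0$ with $\|Tf\|\ge c\|f\|$ for all $f$. In the next statement, no uniformity in $x$ is assumed.

**Proposition.** *Let $A\in\mathfrak T_p$, and suppose that $A_x$ is bounded below for each $x\in\partial\mathfrak M$. Then there are a constant $C$ and a compact set $K\subset\mathbb B$ such that*

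$$\|f\|\le C\|Af\|+2\|1_Kf\|\qquad(f\in\mathcal A^p).\tag{6}$$

*In particular, $A$ has finite-dimensional kernel and closed range.*

**Proof.** For each integer $j\ge1$, apply the Lemma with

$$\varepsilon_j=\frac{2^{-j-2}}{j+1},$$

and let $R_j$ be the resulting bound on the diameters.

*Step 1: near one boundary point.* Given $x\in\partial\mathfrak M$, choose an integer $j=j(x)\ge1$ such that

$$\|P\|\,\|f\|\le j\,\|A_xf\|\qquad(f\in\mathcal A^p).$$

The operators $A_z$ are uniformly bounded and converge strongly to $A_x$ as $z\to x$, and $P1_{D(0,R_j)}$ is compact. So $x$ has an open neighbourhood $O_x\subset\mathfrak M$ such that

$$j\,\|(A_z-A_x)P1_{D(0,R_j)}\|\le\tfrac12\qquad(z\in O_x\cap\mathbb B).$$

Let $z\in O_x\cap\mathbb B$, and let $g\in L^p$ be supported in $D(z,R_j)$. Then $g=V_zh$, where $h$ is supported in $D(0,R_j)$ and $\|h\|=\|g\|$. By (2),

$$\|Pg\|\le\|P\|\,\|Ph\|\le j\|A_xPh\|\le j\|A_zPh\|+\tfrac12\|h\|=j\|APg\|+\tfrac12\|g\| .$$

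Since $\|g\|\le\|g-Pg\|+\|Pg\|$, we obtain

$$\|g\|\le2\|g-Pg\|+2j\|APg\| .\tag{7}$$

*Step 2: all boundary points with the same $j$.* Fix $j$ and define the open, possibly empty, set

$$E_j=\mathbb B\cap\bigcup_{x:\ j(x)=j}O_x .$$

Let $(\chi_a)$ be the cut-offs chosen for $\varepsilon_j$, and let $f\in\mathcal A^p$. We claim that for every $a$,

$$\|\chi_a1_{E_j}f\|\le2\|[P,\chi_a]f\|+2j\|[AP,\chi_a]f\|+2j\|\chi_aAf\| .$$

This is trivial if $\chi_a$ vanishes on $E_j$. Otherwise $g=\chi_af$ is supported in $D(z,R_j)$ for some $z\in E_j$. The claim then follows from (7), because $Pf=f$ gives

$$g-Pg=-[P,\chi_a]f,\qquad APg=[AP,\chi_a]f+\chi_aAf .$$

Now take $L^p(\mu)$-norms in $a$. By (3) and (4),

$$\|1_{E_j}f\|\le2j\|Af\|+2(j+1)\varepsilon_j\|f\|=2j\|Af\|+2^{-j-1}\|f\| .\tag{8}$$

*Step 3: summation.* Finitely many of the sets $O_x$ cover $\partial\mathfrak M$. The complement of their union in $\mathfrak M$ is a compact subset $K$ of $\mathbb B$. Hence $\mathbb B=K\cup E_1\cup\dots\cup E_J$ for some $J$. By (8),

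$$\|f\|\le\|1_Kf\|+\sum_{j=1}^J\|1_{E_j}f\|\le\|1_Kf\|+J(J+1)\|Af\|+\tfrac12\|f\| .$$

This proves (6) with $C=2J(J+1)$.

The map $f\mapsto1_Kf$ is compact on $\mathcal A^p$. So (6) shows that every bounded sequence $(f_k)$ for which $(Af_k)$ converges has a convergent subsequence. This is the standard criterion for $A$ to have finite-dimensional kernel and closed range (Peetre's lemma). ∎

## 5. Proof of the Theorem

The implications (ii)⇒(iii)⇒(iv) are trivial.

**(iv)⇒(i).** Both $A_x$ and $(A^*)_x=(A_x)^*$ are bounded below for every $x\in\partial\mathfrak M$. Apply the Proposition to $A\in\mathfrak T_p$ and to $A^*\in\mathfrak T_q$. It shows that $A$ has closed range and that $\ker A$ and $\ker A^*$ are finite-dimensional. So $A$ is Fredholm.

**(i)⇒(ii).** This is the usual argument, as in [H1]. Let $B$ be any representative of $(A+\mathcal K)^{-1}$. Fix $x\in\partial\mathfrak M$ and $f\in\mathcal A^p$, and put $f_z=PV_zf$.

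If $g$ and $h$ have compact support, then $V_zh$ and $g$ have disjoint supports once $|z|$ is close to $1$. By density, $V_z\to0$ in the weak operator topology as $z\to x$. So the bounded net $(f_z)$ tends weakly to $0$. Since $I-BA$ is compact, $\|(I-BA)f_z\|\to0$.

Apply the first part of (2) to $h=V_zf$ and the second to $h=f$. This gives

$$\|f\|\le\|P\|\,\|f_z\|\le\|P\|\big(\|B\|\,\|A_zf\|+\|(I-BA)f_z\|\big).$$

Letting $z\to x$, we get $\|f\|\le\|P\|\,\|B\|\,\|A_xf\|$. The same argument for the Fredholm operator $A^*$ shows that $(A_x)^*$ is bounded below. Hence $A_x$ is invertible and $\|A_x^{-1}\|\le\|P\|\,\|B\|$. Taking the infimum over $B$ gives (ii). ∎

**The essential spectrum.** The limit operators $I_x$ of the identity $I=T_1$ are invertible by the Theorem, and $(A-\lambda I)_x=A_x-\lambda I_x$. Hence

$$\operatorname{sp}_{\rm ess}(A)=\bigcup_{x\in\partial\mathfrak M}\operatorname{sp}(A_xI_x^{-1}).$$

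For $p=2$ we have $I_x=I$.
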